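# Minimum s–t Cuts in High-Dimensional Kernel Graphs using Matrix–Vector Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a minimum $s$-$t$ cut of a kernel graph on $n$ points can be computed to high accuracy essentially as fast as one can multiply a vector by the kernel matrix. The reduction is black-box, loses a factor $n^{o(1)}$, and holds in every dimension for every nonincreasing kernel with at most polynomial decay. For the Gaussian kernel we locate the dimension threshold: the problem takes deterministic $n^{1+o(1)}$ time in dimension $o(\log n)$, and essentially quadratic time in dimension $C\log n$ for large $C$, assuming SETH. The key ingredient is a preconditioning theorem for arbitrary weighted graphs. If the weights are within a factor $\alpha$ of a sum of cliques, then $\tilde O(\alpha)$ rounds of matrix–vector products suffice to find a minimum cut.

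## 1 Introduction

Minimum $s$-$t$ cut is a basic tool for labeling data. It gives exact MAP inference in binary ferromagnetic random fields [GPS89], drives the expansion algorithm for several labels [BVZ01], and is a standard method in semi-supervised learning [BC01]. We are given a set $V$ of $n$ vertices, symmetric weights $c_{uv}\ge 0$, and a vector $b\in\mathbb R^V$ that encodes the edges to $s$ and $t$. The goal is to minimize

$$F(S)=\sum_{u\in S,\ v\notin S}c_{uv}+\sum_{v\in S}b_v\qquad (S\subseteq V).$$

We call $S$ a *$\delta$-minimum cut* if $F(S)\le \min F+\delta$.

In many applications the graph is implicit. In a *kernel graph*, the vertices are points $x_v\in\mathbb R^d$ and $c_{uv}=K(\|x_u-x_v\|)$. The Gaussian kernel $K(r)=e^{-r^2}$ gives the fully connected conditional random fields of Krähenbühl and Koltun [KK11]. The input has $nd$ coordinates, but the graph has $\binom n2$ edges.

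One can write down the graph and run an almost-linear time flow algorithm [CKL+22, BCK+23], which takes $n^{2+o(1)}$ time for $d=n^{o(1)}$. The faster methods in the literature give up accuracy. Mean-field inference [KK11] has no optimality guarantee. Desmaison et al. [DBK+16] and Ajanthan et al. [ADB+17] apply first-order methods to a relaxation. Veksler [Vek18] replaces the weights by block-constant ones. Sparsification [ACSS20] gives a $(1+\varepsilon)$-approximation, but keeps about $n/\varepsilon^2$ edges and saves nothing once $\varepsilon\le n^{-1/2}$.

The picture for linear algebra is much better. Alman, Chu, Schild and Song [ACSS20] showed that whenever a kernel graph can be sparsified quickly, solving its Laplacian systems to high accuracy costs about as much as multiplying by its Laplacian. This raises the corresponding question for cuts:

<center><i>Is a high-accuracy minimum s-t cut in a kernel graph any harder than a matrix–vector product?</i></center>

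We show that, for a broad class of kernels, it is not. A *block product* takes disjoint sets $A,B\subseteq V$ and a vector $y\in[-1,1]^B$, and returns $\sum_{v\in B}c_{uv}y_v$ for every $u\in A$. Its *size* is $|A|+|B|$. In a kernel graph, this is a kernel matrix–vector product on the points of $A\cup B$.

**Theorem 1.1.** *Let $K:[0,\infty)\to[0,1]$ be nonincreasing, with $K(r)\le 2^LK(2r)$ for all $r$, where $1\le L\le\log n$. Suppose that block products of size $m\le n$ can be computed to accuracy $(\delta/n)^{O(1)}$ in time $T(m)$, where $T(m)/m$ is nondecreasing. Then, in any dimension $d$, a $\delta$-minimum cut can be found with probability at least $1-1/n$ in time*

$$2^{O(\sqrt{L\log n})}\cdot n^{o(1)}\cdot\big(nd+T(n)\big).$$

The overhead is $n^{o(1)}$ whenever $L=o(\log n)$, which is the range in which [ACSS20] sparsify these kernels in almost-linear time. Some dependence on kernel summation is unavoidable: by choosing $b$ to force $S=A$, one makes the minimum cut value reveal the total weight between $A$ and its complement.

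The Gaussian kernel decays too quickly for Theorem 1.1. For it we obtain the following threshold.

**Theorem 1.2.** *Let $K(r)=e^{-r^2}$.*

1. *For every constant $C$, an $n^{-C}$-minimum cut can be found deterministically in $n^{1+o(1)}$ time if $d=o(\log n)$. The same holds if $d=O(\log n)$ and the points have squared diameter $o(\log n)$.*
2. *Assume the Strong Exponential Time Hypothesis (SETH). For every $q>0$ there is a constant $C$ such that no algorithm finds an $n^{-C}$-minimum cut in $O(n^{2-q})$ time, even when the dimension and the squared diameter are at most $C\log n$.*

Both upper bounds come from a theorem that does not mention geometry. Informally, an $(\alpha,\Delta)$-*clique preconditioner* is a sum of uniformly weighted cliques that approximates every edge weight within a factor $\alpha$, with each vertex in at most $\Delta$ cliques. See Definition 3.2.

**Theorem 1.3.** *Suppose that all nonzero weights lie in $[1/W,W]$, that $|b_v|\le W$, and that an $(\alpha,\Delta)$-clique preconditioner is given. Let $\Lambda=\log(n\alpha W/\delta)$. A deterministic algorithm finds a $\delta$-minimum cut in $O(\alpha\Lambda)$ rounds. Each round requests one batch of block products, of total size $O(n\Delta\log^2 n)$ and accuracy $2^{-O(\Lambda)}$, and does $\Delta^2n^{1+o(1)}\Lambda^{O(1)}$ other work.*

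For integer data, $\delta=1/2$ gives an exact minimum cut. The true weights are never approximated by a smaller graph, and they need no low-rank structure. Section 6.5 gives two applications in which they are arbitrary apart from their order of magnitude.

**Other implicit graphs.** Decomposable submodular minimization concerns sums of implicitly given terms. Axiotis et al. [AKM+21] reduce it to maximum flows by repeatedly approximating a residual function with a graph, at a cost polynomial in the size of the largest term. Veldt, Benson and Kleinberg [VBK21] give sparse gadgets for cardinality-based terms, with size polynomial in the inverse accuracy. Section 4 follows the refinement scheme of [AKM+21], using a residual gadget of near-linear size. As in the cut-query flow algorithm of Anand, Saranurak and Wang [ASW25], we store the flow ourselves and touch the graph only through aggregate queries.

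| Kernel and regime | Writing down the graph | This paper |
|---|---|---|
| $L=o(\log n)$, any $d$ | $n^{2+o(1)}+\tilde O(n^2d)$ | $n^{o(1)}(nd+T(n))$ |
| Gaussian, $d=o(\log n)$ | $n^{2+o(1)}$ | $n^{1+o(1)}$ |
| Gaussian, $d=O(\log n)$, $\mathrm{diam}^2=o(\log n)$ | $n^{2+o(1)}$ | $n^{1+o(1)}$ |
| Gaussian, $d,\mathrm{diam}^2\le C\log n$ | $n^{2+o(1)}$ | no $O(n^{2-q})$ algorithm for $C\ge C(q)$, under SETH |

*Table 1: Time to find a cut with inverse-polynomial additive error. We know of no published bound below the middle column at this accuracy.*

## 2 Technical Overview

**Preconditioning the weights.** Let $H$ be a graph with weights $h$ such that $h/\alpha\le c\le h$ on every edge. A minimum cut of $H$ is only a crude answer for the true graph, but we can improve it by feedback.

Suppose that a maximum flow in $H$ uses a fraction $\theta_e$ of each edge $e$. The amount $(h_e-c_e)\theta_e$ travels on capacity that does not exist. We compute the net outflow of this fictitious flow at each vertex, subtract it from $b$, and solve the problem on $H$ again.

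To measure progress, fix an optimal set $S^*$ and consider the capacity of $H$ that the current flow leaves unused across $S^*$. We show that this quantity shrinks by a factor $1-1/\alpha$ in each round, and that it bounds the error of the next cut. The argument is a nonsmooth counterpart of the analysis of Bregman gradient methods under relative smoothness and strong convexity [BBT17, LFN18].

**Flows in sums of cliques.** We take $H$ to be a sum of cliques, so it is still dense. Two tasks remain: solving the flow problem on $H$, and computing the fictitious outflow without visiting every edge.

One normal form handles both. Any flow in a clique on $k$ vertices can be replaced, without changing its net outflows, by an *ordered flow*. Here the vertices lie on a line, each of the $k-1$ gaps carries a number, and an edge uses the largest number among the gaps that it spans.

In the residual graph of an ordered flow, a short arc has at least half the capacity of any arc in the same direction that spans it. This lets us route every arc through a hub for a dyadic interval between its ends. We obtain an $O(\log k)$-approximation of the residual graph with $O(k\log k)$ arcs, so polylogarithmically many sparse maximum flows solve the problem on $H$.

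An ordered flow also splits into rectangles on which it depends on only one endpoint. On each rectangle, the outflow of the true weights is given by two block products.

**Kernel graphs.** A well-separated pair decomposition gives a clique preconditioner in dimension $o(\log n)$. In higher dimension, we first project to $o(\log n)$ dimensions, as [ACSS20] do for sparsification. The projection distorts distances, but this only increases $\alpha$. All block products are evaluated on the original points.

## 3 Preliminaries

**Cuts.** For a vector $z$, let $z(S)=\sum_{v\in S}z_v$. For edge weights $w$, let $\mathrm{cut}_w(S)$ be the weight of the edges with exactly one end in $S$. Thus $F=\mathrm{cut}_c+b$. Terminal capacities $c_{sv}$ and $c_{vt}$ correspond to $b_v=c_{vt}-c_{sv}$, up to an additive constant in $F$.

We always take $\delta<1$. If all weights are at most $1$, then every $\delta$-minimum cut contains the vertices with $b_v\le -n$ and omits those with $b_v\ge n$. Hence, for kernel graphs, we may clip $b$ to $[-n,n]$.

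**Precision.** For kernel graphs, the coordinates are dyadic rationals, and both their bit length and $\log(1/\delta)$ are $\mathrm{polylog}(n)$. We assume that $K$ can be evaluated to this many bits in $\mathrm{polylog}(n)$ time. A block product has *accuracy* $\xi$ if each entry has additive error at most $\xi$. The notation $\tilde O$ hides polylogarithmic factors.

**Flows and slack.** We allow parallel edges. A *flow* $\theta$ assigns to each edge $e=uv$ numbers $\theta_e(u,v)=-\theta_e(v,u)\in[-1,1]$, the signed fraction of $e$ in use. For weights $w\ge0$, define

$$(\mathrm{out}_w\theta)_u=\sum_{e=uv}w_e\theta_e(u,v),\qquad \mathrm{slack}_w(\theta,S)=\mathrm{cut}_w(S)-(\mathrm{out}_w\theta)(S).$$

Edges inside $S$ cancel in $(\mathrm{out}_w\theta)(S)$, so

$$\mathrm{slack}_w(\theta,S)=\sum_{e=uv,\ u\in S,\ v\notin S}w_e\big(1-\theta_e(u,v)\big).\tag{1}$$

In particular, slack is nonnegative, linear in $w$, and monotone in $w$.

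**Fact 3.1** ([BCK+23]). *An integral maximum flow and a minimum cut in a directed graph with $m$ arcs and integer capacities at most $U$ can be computed deterministically in $m^{1+o(1)}\log^{O(1)}U$ time.*

**Preconditioners.** An *edge* of the input is a pair $uv$ with $c_{uv}>0$.

**Definition 3.2** (Clique preconditioner). Let $\alpha$ be a positive integer. An $(\alpha,\Delta)$-clique preconditioner is a list of triples $(A_i,B_i,h_i)$, where $A_i,B_i\subseteq V$ are disjoint and nonempty and $h_i$ is a power of two. Writing $Q_i=A_i\cup B_i$, we require the following.

1. Every edge $uv$ joins $A_i$ to $B_i$ for exactly one index $i$, called its *owner*, and $c_{uv}\le h_i$ for that index.
2. For all $u\ne v$, the sum $\bar h_{uv}=\sum_{i:\,u,v\in Q_i}h_i$ is at most $\alpha c_{uv}$.
3. Every vertex lies in at most $\Delta$ of the sets $Q_i$.

Each set containing $v$ owns an edge at $v$, so we may assume $\Delta\le n$. Let $H$ be the multigraph consisting of a clique on each $Q_i$, with weight $h_e=h_i$ on each of its edges.

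## 4 Flow Algorithm for Sums of Cliques

This section solves the cut problem on $H$. Section 4.1 gives the normal form for flows, Section 4.2 approximates its residual graph, and Section 4.3 combines them.

**Definition 4.1** (Ordered flow). A flow on a clique is *ordered* if the vertices can be numbered $1,\dots,k$, and there are $\tau_1,\dots,\tau_{k-1}\in[0,1]$, such that $\theta(u,v)=\max_{u\le l<v}\tau_l$ whenever $u<v$. We store only the numbering and the $\tau_l$.

**Theorem 4.2.** *Let $N=\sum_i|Q_i|\le n^2$. Let $a\in\mathbb R^V$ and $\eta>0$, and suppose that $\eta$, the $a_v$ and the $h_i$ are dyadic rationals with $O(\Lambda)$ bits, where $\Lambda\ge\log n$. In $(N+n)^{1+o(1)}\Lambda^{O(1)}$ time, we can deterministically find a set $S$ and a flow $\theta$ in $H$, ordered on each clique, such that*

$$\mathrm{cut}_h(S)+a(S)\le (a+\mathrm{out}_h\theta)(X)+\eta\qquad\text{for every }X\subseteq V.$$

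### 4.1 Ordered Flows

Fix a clique $Q$ with $k\ge2$ vertices and weight $h$. For $z\in\mathbb R^Q$, let

$$r_z(S)=h\,|S|\,|Q\setminus S|-z(S).$$

Call $z$ *feasible* if $z(Q)=0$ and $r_z(S)\ge0$ for every $S\subseteq Q$. The merging process below is the one-dimensional convex clustering path [HJBV11]. We use its merge times as a flow.

**Lemma 4.3.** *Given a feasible $z$, we can compute an ordered flow $\theta$ with $\mathrm{out}_h\theta=z$ in $O(k\log k)$ arithmetic operations.*

*Proof.* Divide by $h$, so that $h=1$, and number the vertices so that $z_1\ge\dots\ge z_k$. At time $0$, vertex $u$ is a particle at position $z_u$ and forms its own group. Groups are always intervals of indices.

The group $\{i+1,\dots,j\}$ moves with velocity $i-(k-j)$. Consecutive groups $I$ and $J$ therefore approach each other at rate $|I|+|J|$. When they meet, they merge; simultaneous merges are performed in any order. Eventually one group remains.

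Let $\tau_l$ be the time at which $l$ and $l+1$ join. Then $u<v$ join at time $\theta(u,v)=\max_{u\le l<v}\tau_l$. The position of $u$ at time $t$ is

$$z_u-\sum_{v>u}\min\{t,\theta(u,v)\}+\sum_{v<u}\min\{t,\theta(v,u)\}.\tag{2}$$

These positions sum to $z(Q)=0$, so the final group is at position $0$. At the time of the last merge, (2) says that $z_u=\sum_{v\ne u}\theta(u,v)$.

Suppose that the last merge is across gap $l$. Summing over $u\le l$ gives $z(\{1,\dots,l\})=\tau_l\,l(k-l)$. Feasibility implies $\tau_l\le1$, so all merge times lie in $[0,1]$.

Finally, average (2) over a current group. This shows that consecutive groups $I,J$, unless one of them first merges with another group, meet at time

$$\frac{z(I)/|I|-z(J)/|J|}{|I|+|J|}.$$

We keep these times in a heap. Each merge changes $O(1)$ of them, and the formula shows that their bit length exceeds that of the input by only a constant factor and $O(\log k)$. ∎

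### 4.2 A Sparse Residual Graph

Let $\theta$ be the flow from Lemma 4.3, and let $\rho(u,v)=h(1-\theta(u,v))$ be its residual capacities. By (1), $r_z(S)=\sum_{u\in S,v\in Q\setminus S}\rho(u,v)$.

**Claim 4.4.** *If $w$ lies strictly between $u$ and $v$, then $\rho(u,v)\le2\min\{\rho(u,w),\rho(w,v)\}$.*

*Proof.* If $u<v$, then $\theta(u,v)$ is at least both $\theta(u,w)$ and $\theta(w,v)$. If $u>v$, all three residual capacities lie in $[h,2h]$. ∎

A *gadget* for $Q$ is a capacitated directed graph on $Q$ and some additional nodes. Its cut function $\tilde r(S)$ is the least capacity leaving a node set whose intersection with $Q$ is $S$. Put $\lambda=\lfloor\log_2n\rfloor+1$ and $\gamma=8(2\lambda+1)$.

**Lemma 4.5.** *Given a feasible $z$, we can construct in $\tilde O(k)$ operations a gadget with $O(k\log k)$ arcs such that $r_z(S)/\gamma\le\tilde r(S)\le r_z(S)$ for every $S\subseteq Q$. The number of arcs depends only on $k$.*

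*Proof.* We describe the construction and then prove the two inequalities.

**Construction.** Create a hub for every dyadic interval $I=\{p2^j+1,\dots,(p+1)2^j\}$ contained in $\{1,\dots,k\}$. For each vertex $u$ among the $4|I|$ positions before $I$ or the $4|I|$ positions after it, add

$$u\to I\ \text{ of capacity }\ \frac{|I|\min_{w\in I}\rho(u,w)}{2\lambda+1},\qquad I\to u\ \text{ of capacity }\ \frac{|I|\min_{w\in I}\rho(w,u)}{2\lambda+1}.$$

For every ordered pair $(u,v)$ with $|u-v|=1$, also add $u\to v$ with capacity $\rho(u,v)/(2\lambda+1)$.

There are $O(k)$ arcs for each interval length. Each minimum is attained at an endpoint of $I$, so it can be evaluated by range-maximum queries on $\tau$.

**Upper bound.** Fix $S$, and put hub $I$ on the side of $S$ with probability $|I\cap S|/|I|$.

For $u\in S$, the arc $u\to I$ contributes at most $\sum_{w\in I\setminus S}\rho(u,w)/(2\lambda+1)$ to the expected cut. For $v\notin S$, the arc $I\to v$ contributes at most $\sum_{w\in I\cap S}\rho(w,v)/(2\lambda+1)$.

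A pair $(u,v)$ with $u\in S$ and $v\notin S$ is charged by at most $\lambda$ intervals containing $v$, at most $\lambda$ intervals containing $u$, and at most one direct arc. The expected cut is thus at most $r_z(S)$, and so is $\tilde r(S)$.

**Lower bound.** We simultaneously route $\rho(u,v)$ units from $u$ to $v$ for all ordered pairs. Consecutive vertices use their direct arc.

Otherwise, suppose that $m\ge1$ positions lie strictly between $u$ and $v$. Let $j$ be the largest integer with $2^{j+1}-1\le m$. These positions contain a dyadic interval $I$ of length $2^j$, and $m<4|I|$. Route the demand along $u\to I\to v$.

The arc $u\to I$ serves at most $4|I|$ destinations, all on the other side of $I$. By Claim 4.4, each of these demands is at most $2\min_{w\in I}\rho(u,w)$. Its load is therefore at most $\gamma$ times its capacity. The same argument applies to $I\to v$, and direct arcs have congestion at most $2\lambda+1$.

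Every demand from $S$ to $Q\setminus S$ crosses any cut that extends $S$. Hence $r_z(S)\le\gamma\tilde r(S)$. ∎

### 4.3 Augmenting through the Gadgets

*Proof of Theorem 4.2.* Let $M=O(N\log n)$ be the total number of gadget arcs. Choose a power of two $\omega=2^{-O(\Lambda)}$ such that $M\omega\le\eta/(2\gamma)$ and all $a_v$ and $h_i$ are integer multiples of $\omega$.

**Algorithm.** Maintain a feasible vector $z^i$ for each clique, initially zero. Write

$$y=a+\sum_i z^i,\qquad \ell=\sum_v\min\{0,y_v\}.$$

Repeat the following steps.

1. Build the gadget of Lemma 4.5 for every $z^i$, each with its own hubs. Round all capacities down to multiples of $\omega$.
2. Add a source with an arc of capacity $-y_v$ to each $v$ with $y_v<0$. Add a sink with an arc of capacity $y_v$ from each $v$ with $y_v>0$.
3. Compute a maximum flow in multiples of $\omega$. Let $\varphi$ be its value, and let $S\subseteq V$ be the vertices on the source side of a minimum cut.
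4. If $\varphi\le\eta/(2\gamma)$, return $S$ and the ordered flows of the current vectors $z^i$. Otherwise, add to each $z^i$ the net outflow of the computed flow on the arcs of gadget $i$.

**Correctness.** Flow is conserved at the hubs. The vector added to $z^i$ therefore sums to zero, and its sum on any $X\subseteq Q_i$ is at most $\tilde r_i(X)\le r_{z^i}(X)$. Thus $z^i$ stays feasible.

Let $\Phi(X)=\mathrm{cut}_h(X)+a(X)$. Then

$$\Phi(X)-\ell=\sum_{v\in X}\max\{0,y_v\}+\sum_{v\notin X}\max\{0,-y_v\}+\sum_i r_{z^i}(X\cap Q_i).$$

Let $\Psi(X)$ be the least capacity of a source–sink cut whose source side meets $V$ in $X$. Lemma 4.5 and the rounding give

$$\frac{\Phi(X)-\ell}{\gamma}-M\omega\ \le\ \Psi(X)\ \le\ \Phi(X)-\ell.\tag{3}$$

At termination, $\Psi(S)=\varphi$, and so $\Phi(S)\le\ell+\gamma(\varphi+M\omega)\le\ell+\eta$. Since $\ell\le y(X)$ for every $X$, this is the required inequality.

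**Complexity.** Put $\Gamma=\min\Phi-\ell$. Initially $\Gamma\le\|a\|_1$. An augmentation moves every $y_v$ towards zero without passing it, and increases $\ell$ by exactly $\varphi$.

By (3), $\Gamma/\gamma-M\omega\le\varphi\le\Gamma$. If the algorithm does not stop, then $\varphi>M\omega$, and hence $\varphi\ge\Gamma/(2\gamma)$. So $\Gamma$ shrinks by a factor $1-1/(2\gamma)$ in each iteration, and the algorithm stops once $\Gamma\le\eta/(2\gamma)$.

There are $O(\Lambda\log n)$ iterations. All vectors remain multiples of $\omega$, and all capacities have $O(\Lambda)$ bits. Fact 3.1 gives the running time. ∎

## 5 Min-cut Algorithm

We now prove Theorem 1.3. We first distribute the true weights over the edges of $H$ (Section 5.1). We then show how to evaluate a flow under those weights (Section 5.2), and finally analyze the feedback iteration (Section 5.3).

### 5.1 Splitting the Weights

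A pair $uv$ may occur in several cliques. Put $w_{uv}=c_{uv}-\bar h_{uv}/\alpha$, which is nonnegative by Definition 3.2. If $e$ is the copy of $uv$ in clique $i$, define

$$c_e=\begin{cases}h_i/\alpha+w_{uv}&\text{if $i$ owns $uv$,}\\ h_i/\alpha&\text{otherwise.}\end{cases}$$

**Lemma 5.1.** *The weights of the copies of $uv$ sum to $c_{uv}$, and $h_e/\alpha\le c_e\le h_e$ for every edge $e$ of $H$.*

*Proof.* The sum is $\bar h_{uv}/\alpha+w_{uv}=c_{uv}$. The bounds are immediate for a copy outside the owner. For the owner's copy, $w_{uv}\ge0$ gives the lower bound, and $\bar h_{uv}\ge h_i$ gives $c_e\le c_{uv}\le h_i$. ∎

We may therefore regard $c$, $h$ and $h-c$ as nonnegative weights on the same multigraph, with $F$ unchanged. The numbers $c_e$ are never listed.

### 5.2 Evaluating a Flow via Block Products

Divide and conquer was used to evaluate order-dependent kernel sums in [DBK+16]. For ordered flows, we apply it twice.

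**Lemma 5.2.** *Given an ordered flow on $k$ vertices, the pairs $u<v$ can be partitioned in $\tilde O(k)$ operations into rectangles $X\times Y$, with each vertex in $O(\log^2k)$ rectangles. On each rectangle, $\theta(u,v)$ depends only on $u$ or only on $v$.*

*Proof.* Split the interval of vertices at its middle gap $m$, and recurse on both halves. For the remaining pairs $u\le m<v$, give $u$ the key $\max_{u\le l\le m}\tau_l$ and give $v$ the key $\max_{m\le l<v}\tau_l$. Then $\theta(u,v)$ is the larger of the two keys.

Sort the vertices of the interval by key, and recursively halve this sorted list. Each pair $u\le m<v$ is separated by exactly one halving. That halving yields two rectangles, according to whether $u$ or $v$ is in the upper half. On each rectangle, $\theta$ equals the key of the endpoint in the upper half. Both recursions have depth $O(\log k)$. ∎

**Lemma 5.3.** *Let $\theta$ be a flow in $H$ returned by Theorem 4.2, and let $\eta=2^{-O(\Lambda)}$. We can compute $\mathrm{out}_{h-c}\theta$ with $\ell_1$ error at most $\eta$, using one batch of block products of total size $O(n\Delta\log^2n)$ and accuracy $2^{-O(\Lambda)}$, and $n\Delta^2\Lambda^{O(1)}$ additional time.*

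*Proof.* Let $\theta^i$ be the flow on clique $i$. The vector $\mathrm{out}_h\theta=\sum_i z^i$ is known, and

$$(\mathrm{out}_{h-c}\theta)_u=\Big(1-\frac1\alpha\Big)(\mathrm{out}_h\theta)_u-\sum_i\ \sum_{v:\ i\text{ owns }uv}w_{uv}\,\theta^i(u,v).$$

Apply Lemma 5.2 to every clique. The pairs owned by $i$ in a rectangle $X\times Y$ form the two rectangles $(X\cap A_i)\times(Y\cap B_i)$ and $(X\cap B_i)\times(Y\cap A_i)$.

Consider one of these, and suppose that $\theta^i(u,v)=y_v$ on it; the other case is symmetric. Its contributions to the inner sums are $\sum_vw_{uv}y_v$ at each row $u$, and $-y_v\sum_uw_{uv}$ at each column $v$. These require two block products with the matrix $w=c-\bar h/\alpha$.

We request the products with $c$. To multiply by $\bar h$, first add each input entry to an accumulator for every clique containing its vertex. Each output vertex then sums the accumulators of its own cliques, weighted by the $h_i$. This costs $O(\Delta)$ operations per vertex.

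Each vertex occurs in $O(\Delta\log^2n)$ products, all determined in advance by $\theta$. Accuracy $2^{-O(\Lambda)}$, both for these products and for the rounded values of $\theta$, makes the total error at most $\eta$. ∎

### 5.3 The Feedback Iteration

*Proof of Theorem 1.3.* Let $\eta$ be the largest power of two not exceeding $\delta/(6\alpha)$, and let $R=\lceil\alpha\ln(2\alpha Wn^2/\delta)\rceil$.

**Algorithm.** Start with the zero flow $\theta^0$. For $t=0,\dots,R$, do the following.

1. Using Lemma 5.3, compute a dyadic vector $a^t$ with $O(\Lambda)$-bit entries such that $\|a^t-(b-\mathrm{out}_{h-c}\theta^t)\|_1\le\eta$.
2. Apply Theorem 4.2 to $a^t$ and $\eta$, obtaining $S^{t+1}$ and $\theta^{t+1}$.

Return $S^{R+1}$.

**Correctness.** Fix a minimizer $S^*$ of $F$, and put $D_t=\mathrm{slack}_h(\theta^t,S^*)$.

**Claim 5.4.** *For every $t$,*

$$F(S^{t+1})-F(S^*)+D_{t+1}\le\Big(1-\frac1\alpha\Big)D_t+3\eta.$$

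*Proof of the claim.* Let $\Phi_t(X)=\mathrm{cut}_h(X)+a^t(X)$. By the choice of $a^t$, every set $X$ satisfies

$$\big|\Phi_t(X)-F(X)-\mathrm{slack}_{h-c}(\theta^t,X)\big|\le\eta.\tag{4}$$

Slack is nonnegative, so (4) gives $F(S^{t+1})\le\Phi_t(S^{t+1})+\eta$. Theorem 4.2 with $X=S^*$ gives

$$\Phi_t(S^{t+1})\le(a^t+\mathrm{out}_h\theta^{t+1})(S^*)+\eta=\Phi_t(S^*)-D_{t+1}+\eta.$$

By Lemma 5.1, $h-c\le(1-1/\alpha)h$. Thus (1) and (4) give

$$\Phi_t(S^*)\le F(S^*)+(1-1/\alpha)D_t+\eta.$$

Combining the three inequalities proves the claim. ∎

Since $F(S^{t+1})\ge F(S^*)$, the claim implies $D_{t+1}\le(1-1/\alpha)D_t+3\eta$. Also $D_0=\mathrm{cut}_h(S^*)\le\alpha Wn^2$. Therefore

$$D_R\le e^{-R/\alpha}D_0+3\alpha\eta\le\delta/2+3\alpha\eta.$$

Apply the claim once more and use $D_{R+1}\ge0$. We obtain $F(S^{R+1})-F(S^*)\le\delta/2+3\alpha\eta\le\delta$.

**Complexity.** There are $O(\alpha\Lambda)$ rounds. The weights $h_i$ lie in $[1/W,\alpha W]$, and $\sum_i|Q_i|\le n\Delta$. Theorem 4.2 and Lemma 5.3 give the stated cost per round. One more block product estimates the value of the returned cut. ∎

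The same proof handles a sum of several weight functions, each with its own preconditioner and block products. Take the union of the clique lists, and split each summand over its own cliques. In particular, Theorem 1.2(1) extends to the two-Gaussian weights of [KK11].

## 6 Kernel Graphs

For kernel graphs, we first replace $K$ by $K_\varepsilon=K+\varepsilon$, where $\varepsilon$ is the largest power of two not exceeding $\delta/n^2$. This increases every cut by at most $\delta/4$, so it suffices to solve the new instance to error $\delta/2$. The added constant is trivial to include in block products. We may now take $W=O(n^2/\delta)$.

### 6.1 Computing a Preconditioner

The following construction is a quadtree form of the well-separated pair decomposition [CK95].

**Lemma 6.1.** *Let $p_v\in\mathbb Z^k$ be points with $B$-bit coordinates, and let $s,\kappa\ge1$. Let $g$ be a positive nonincreasing function that we can evaluate within a factor two. Suppose that for all $u\ne v$, with $r=\|p_u-p_v\|$,*

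$$c_{uv}\le g(r)\qquad\text{and}\qquad g\Big(\frac r{1+1/s}\Big)\le\kappa c_{uv}.$$

*Then we can construct an $(\alpha,\Delta)$-clique preconditioner with*

$$\Delta=(40s)^k\cdot O(B+\log(sk))+\lceil\log_2n\rceil,\qquad\alpha=\lceil4\kappa\Delta\rceil.$$

*This takes $O(n\Delta)$ evaluations of $g$ and $n\Delta\cdot\mathrm{poly}(k,B,\log(ns))$ time.*

*Proof.* Translate and rescale the points, adjusting $g$ accordingly, so that distinct points are at distance at least $(2s+1)\sqrt k$ and all coordinates are nonnegative integers.

**Algorithm.** Build a quadtree whose cells at level $j\ge0$ have side $2^j$ and diameter $E_j=2^j\sqrt k$. Two cells at level $j$ are *far* if the distance $m$ between their lowest corners is at least $(2s+1)E_j$.

Start with the root paired with itself. Replace each pair that is not far by all unordered pairs of its nonempty children. When a far pair appears, let $A_i,B_i$ be its two vertex sets, and let $h_i$ be a power of two between $g(m-E_j)$ and $4g(m-E_j)$.

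At level zero, only coincident points remain unseparated. Recursively halve each set of coincident points. Every halving gives a pair $(A_i,B_i)$, with $h_i$ between $g(0)$ and $4g(0)$.

**Correctness.** Every vertex pair has exactly one owner. Points on opposite sides of a far pair are at distance at least $m-E_j$, so their weight is at most $h_i$.

Any two points in $A_i\cup B_i$ are at distance $r\le m+E_j\le(1+1/s)(m-E_j)$. Hence

$$h_i\le4g\big(r/(1+1/s)\big)\le4\kappa c_{uv}.$$

Both bounds also hold for coincident points. Summing over at most $\Delta$ cliques gives $\bar h_{uv}\le\alpha c_{uv}$.

**Complexity.** By comparing volumes, a ball of radius $x\sqrt k$ centered at a lattice point contains at most $(5(x+1))^k$ lattice points. A cell therefore has at most $(10s+10)^k$ cells that are not far from it, each with at most $2^k$ children. So every nonempty cell takes part in at most $(40s)^k$ examined pairs. There are $O(B+\log(sk))$ levels, and halving adds at most $\lceil\log_2n\rceil$ sets per vertex. ∎

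### 6.2 Arbitrary Dimension

*Proof of Theorem 1.1.* Let $k=\lceil\sqrt{L\log n}\rceil$ and $\beta_0=4n^{4/k}$. Map the points to $\mathbb R^k$ by a matrix with independent $N(0,1/k)$ entries.

For a fixed nonzero vector, the squared length is multiplied by a variable distributed as $\chi_k^2/k$. The probability that this variable is below $x<1$, or above $x>1$, is at most $(xe^{1-x})^{k/2}$. For both $x=\beta_0^{-2}$ and $x=\beta_0^2$, this bound is at most $n^{-4}$.

Take a union bound over the pairs, and round the projected points to $\mathrm{polylog}(n)$ bits. With probability at least $1-1/n$, every original distance $D$ becomes a distance $r$ with

$$D/\beta\le r\le\beta D,\qquad\text{where }\beta=2\beta_0.$$

The hypothesis on $K$ gives $K_\varepsilon(x)\le(2\mu)^LK_\varepsilon(\mu x)$ for every $\mu\ge1$. Set $g(r)=K_\varepsilon(r/\beta)$. Then

$$K_\varepsilon(D)\le g(r),\qquad g(r/2)\le K_\varepsilon\big(D/(2\beta^2)\big)\le(4\beta^2)^LK_\varepsilon(D).$$

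Lemma 6.1 applies with $s=1$ and $\kappa=(4\beta^2)^L$. Both $\alpha$ and $\Delta$ are at most

$$2^{O(k+L+L\log n/k)}\,\mathrm{polylog}(n)=2^{O(\sqrt{L\log n})}\,\mathrm{polylog}(n).$$

Now apply Theorem 1.3, with $\Lambda=O(\log(n/\delta))$. A block product of size $m$ costs at most $mT(n)/n$, and the projection costs $\tilde O(nd)$. Summing over the rounds proves the theorem. ∎

### 6.3 The Gaussian Kernel

We need fast block products in the two regimes of Theorem 1.2. The proof combines the fast Gauss transform [GS91, YDGD03] with the low-degree approach of [ACSS20, AA22], and is deferred to Appendix A.

**Lemma 6.2.** *In either regime of Theorem 1.2(1), a Gaussian block product of size $m$ can be computed deterministically to any fixed inverse-polynomial accuracy in $m\cdot n^{o(1)}$ time.*

*Proof of Theorem 1.2(1).* Suppose first that $d=o(\log n)$. Choose $s=\max\{2,\lceil\sqrt{(\log n)/d}\rceil\}$. Then $s\to\infty$ and $(40s)^d=n^{o(1)}$.

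Take $g=K_\varepsilon$, and write $r'=r/(1+1/s)$. If $r'^2\ge\ln(1/\varepsilon)$, then $g(r')\le2\varepsilon\le2g(r)$. Otherwise $r^2-r'^2\le3\ln(1/\varepsilon)/s$, and so $g(r')\le\varepsilon^{-3/s}g(r)$. Thus Lemma 6.1 applies to the input points with $\kappa=2\varepsilon^{-3/s}=n^{o(1)}$.

Suppose next that the squared diameter is $o(\log n)$. All weights then lie in $[n^{-o(1)},2]$. Apply Lemma 6.1 with $k=s=1$, all $p_v=0$, and $g\equiv2$.

In both cases $\alpha,\Delta=n^{o(1)}$ and $\Lambda=O(\log n)$. Theorem 1.3 and Lemma 6.2 complete the proof. ∎

### 6.4 Lower Bound

We adapt the reduction from closest pair to kernel summation [BIS17, AA22], so that it applies to an algorithm that returns only the cut.

**Fact 6.3** ([Rub18]). *Assume SETH. For every $q>0$ there are constants $\zeta,C_0>0$ such that the following problem has no $O(n^{2-q})$-time algorithm: given sets $A,B\subseteq\{0,1\}^d$ of size $n$, with $d\le C_0\log n$, approximate the minimum Hamming distance between $A$ and $B$ within a factor $1+\zeta$.*

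*Proof of Theorem 1.2(2).* We may assume $q<1/2$. Take the constants of Fact 6.3 for $q/2$.

For a sufficiently small constant $c_0>0$, Hamming balls of radius $t_0=\lfloor c_0\log n\rfloor$ contain at most $\sqrt n$ points. Dictionary lookups therefore find the minimum distance in $\tilde O(n^{3/2})$ time if it is at most $t_0$. Otherwise, it suffices to distinguish, for each integer $t\in(t_0,d]$, minimum distance at most $t$ from minimum distance at least $(1+\zeta)t$.

Choose a power of four $\sigma$ with $4\ln n/\zeta\le\sigma t<16\ln n/\zeta$, and scale all $2n$ points by $\sqrt\sigma$. Their squared diameter is at most $\sigma d=O(\log n)$. Put $\mu=e^{-\sigma t}$, and choose a power of two $\nu\in(\mu/(4n),\mu/(2n)]$. Set

$$b_v=-2n\ \ (v\in B),\qquad b_v=\nu\ \ (v\in A),\qquad\delta=\nu/4=n^{-O(1/\zeta)}.$$

Every $\delta$-minimum cut contains $B$. Write $c(X,Y)$ for the total weight between $X$ and $Y$. For $X\subseteq A$,

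$$F(B\cup X)-F(B)=\nu|X|+c(X,A\setminus X)-c(X,B).$$

If the minimum distance is at most $t$, then $c(A,B)\ge\mu$. Taking $X=A$ makes the difference at most $-\mu/2<-\delta$, so $B$ is not a $\delta$-minimum cut.

If the minimum distance is at least $(1+\zeta)t$, then $c(A,B)\le n^2\mu^{1+\zeta}\le\mu/n^2\le\nu/2$ for $n\ge8$. Every nonempty $X$ makes the difference at least $\nu/2>\delta$, so $B$ is the only $\delta$-minimum cut.

Thus $O(\log n)$ cut computations solve the problem in Fact 6.3. An $O(n^{2-q})$-time cut algorithm would contradict that fact. ∎

### 6.5 Weights without a Formula

Theorem 1.3 constrains only the magnitudes of the weights. We record two consequences.

**Corollary 6.4.** *Consider a complete graph with arbitrary integer weights in $[1,U]$ and arbitrary integer terminal capacities, all polynomially bounded. An exact minimum $s$-$t$ cut can be found deterministically in $O(U\log^2n)$ passes over the edges, using $\tilde O(n)$ space.*

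*Proof.* Lemma 6.1 with $k=s=1$, all $p_v=0$, and $g\equiv U$ gives $\Delta=O(\log n)$ and $\alpha=O(U\log n)$. Take $\delta=1/2$. The products in one round are $\tilde O(n)$ linear functions of the weights, fixed before the round, so one pass evaluates them. The flow networks have $\tilde O(n)$ arcs, and we use any linear-space maximum flow algorithm on them. ∎

**Corollary 6.5.** *Let $V$ be the $\sqrt n\times\sqrt n$ pixel grid, and let $c_{uv}=f(u-v)$ for an arbitrary table with $f(x)=f(-x)$. Suppose that $n^{-o(1)}K(\|x\|)\le f(x)\le K(\|x\|)$, where $K$ satisfies the hypothesis of Theorem 1.1 with $L=O(1)$. Then an $n^{-C}$-minimum cut can be found deterministically in $n^{3/2+o(1)}$ time for every constant $C$.*

*Proof.* Add $\varepsilon$ to every weight, and apply Lemma 6.1 with $k=2$, $s=1$ and $g=K_\varepsilon$. This gives $\alpha,\Delta=n^{o(1)}$. A block product of size $m$ takes $\tilde O(m^2)$ time directly, or $\tilde O(n)$ time by the fast Fourier transform. The better of the two is $\tilde O(m\sqrt n)$. Now apply Theorem 1.3. ∎

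## 7 Conclusion

We have reduced high-accuracy minimum $s$-$t$ cut to matrix–vector multiplication for all nonincreasing kernels of at most polynomial decay, in every dimension. For Gaussian kernels, the transition from almost-linear to essentially quadratic time occurs at dimension $\Theta(\log n)$, assuming SETH. The precise exponent in dimension $c\log n$, as a function of $c$, remains open.

Our reduction does not cover threshold kernels or kernels that increase with distance, since their weights need not be close to a sum of cliques with small overlap. It would be interesting to find a black-box reduction for them as well.

Finally, our algorithm returns a cut and its value, and the analysis does not show that the last flow is nearly optimal for the true weights. Can a compact description of a near-maximum flow be computed within the same bounds?

## A Gaussian Block Products: Proof of Lemma 6.2

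Let $\xi=n^{-O(1)}$ be the desired accuracy, and put $R^2=\ln(2n/\xi)=\Theta(\log n)$. It suffices to approximate each matrix entry within $e^{-R^2}$, leaving error $\xi/2$ for rounding.

**Cells.** We group the points into cells, each with a reference point within distance $R/s$ of all its members. In both regimes, $s\ge2$ and $s\to\infty$.

If $d=o(\log n)$, take $s$ as in Section 6.3. Use a grid whose side is a power of two and whose cell diameter lies in $(R/(2s),R/s]$, with lowest corners as reference points. Ignore two cells if their reference points are more than $2R$ apart. Their members are then at distance at least $R$, so the ignored entries are at most $e^{-R^2}$. By the lattice-point bound in Lemma 6.1, each cell has $O(s)^d=n^{o(1)}$ remaining partners. We enumerate them coordinate by coordinate and look them up in a dictionary.

If the squared diameter is $o(\log n)$, use one cell, with an input point $x_0$ as its reference. Take $s=R/\max\{1,\max_v\|x_v-x_0\|\}$, which tends to infinity.

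**Expansion.** Consider partner cells with reference points $x_0,y_0$, and write their members as $x=x_0+x'$ and $y=y_0+y'$. Expanding the squared distance gives

$$e^{-\|x-y\|^2}=\phi(x')\,\psi(y')\,e^{t},\qquad t=2\langle x',y'\rangle,$$

where

$$\phi(x')=e^{-\|x_0-y_0+x'\|^2},\qquad\psi(y')=e^{2\langle x_0-y_0,\,y'\rangle-\|y'\|^2}.$$

Here $|t|\le2R^2/s^2$. Replace $e^t$ by its Taylor polynomial of degree $p-1$, where $p=\lceil3R^2/\ln s\rceil=o(\log n)$. The kernel is at most $1$, so the error in an entry is at most

$$e^{2|t|}\frac{|t|^p}{p!}\le e^{R^2}\Big(\frac{2eR^2}{s^2p}\Big)^p\le e^{R^2}s^{-p}\le e^{-2R^2}.$$

The middle inequality uses $e\ln s\le s$.

**Complexity.** Expand the polynomial in monomials of $x'$ and $y'$. This writes the approximate block as a sum of at most $\binom{p+d}{p}$ explicit rank-one matrices. Since $d=O(\log n)$ and $p=o(\log n)$, this number is $n^{o(1)}$.

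Multiplying by each rank-one matrix takes time linear in the number of points in the two cells, up to polylogarithmic factors. Every cell has $n^{o(1)}$ partners, so the total time is $m\cdot n^{o(1)}$. All intermediate magnitudes are at most $2^{\mathrm{polylog}(n)}$, and so $\mathrm{polylog}(n)$ bits keep the rounding error below $\xi/2$. ∎
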